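\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Limits of renewal processes with long memory\\ and Pitman--Yor distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study renewal processes whose steps are a nondecreasing function of a dependent sequence. For every stationary Gaussian sequence whose correlations tend to zero, however slowly, we prove both directions of the Dynkin--Lamperti theorem and show that the steps made before time $t$ converge after scaling to the Pitman--Yor distribution. The same holds for moving averages with log-concave innovations of Weibull type, including those with long memory. The extremes of such sequences need not have a Poisson limit. What they always have is asymptotically iid successive excesses over a high level. Together with a tightness condition, this property characterizes the dependence structures for which the renewal set has the same scaling limits as in the iid case.
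\end{abstract}

\section{Introduction}

If the steps of a renewal process have infinite mean, a single step may cover a positive fraction of a long time interval. Let $Y_1,Y_2,\ldots$ be nonnegative random variables with a common distribution function $F$, where $F(0)<1$. Write $\Fb=1-F$, $S_0=0$, $S_n=Y_1+\cdots+Y_n$ and
\[
\tau(t)=\inf\{k:S_k>t\},\qquad A^{(t)}=\frac{t-S_{\tau(t)-1}}{t}.
\]
We call $F$ regularly varying with index $\alpha$ if $\Fb(xt)/\Fb(t)\to x^{-\alpha}$ as $t\to\infty$, for every $x>0$. For independent steps, the scaled age $A^{(t)}$ is described by the following classical result, see Bingham et al.~\cite[Theorem 8.6.3]{BGT}.

\begin{theorem}[Dynkin--Lamperti]\label{thm:DL}
Let $(Y_n)$ be iid. Then $A^{(t)}$ has a nondegenerate limit law as $t\to\infty$ if and only if $F$ is regularly varying with some index $\alpha\in(0,1)$. The limit then has the density
\begin{equation}\label{arcsine}
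\frac{\sin\pi\alpha}{\pi}\,x^{-\alpha}(1-x)^{\alpha-1},\qquad 0<x<1.
\end{equation}
\end{theorem}

Basrak~\cite{Ba} proved that under regular variation much more is true: the variables $Y_i/t$, $i<\tau(t)$, and $A^{(t)}$ converge, once ranked, to the Pitman--Yor distribution. His steps may be stationary and strongly mixing with extremal index one. As he remarks, what the proof needs is the convergence
\begin{equation}\label{poisson}
\sum_{i\ge1}\delta_{(i\Fb(t),\,Y_i/t)}\cid \text{a Poisson process with intensity }ds\,\alpha x^{-\alpha-1}dx.
\end{equation}
This leaves two questions. Which kinds of dependence preserve the limit, once \eqref{poisson} is given up? And is regular variation still necessary when the steps are dependent?

The standard test case is a nondecreasing function of a stationary Gaussian sequence with correlations $r_k$. Here \eqref{poisson} holds under Berman's condition $r_k\log k\to0$, see \cite{Be,LLR}, and the rate cannot be improved. If $r_k\log k$ has a finite positive limit, the exceedances converge to a Cox process. If it increases to infinity and $r_k$ is convex, the maxima are asymptotically normal. See Mittal and Ylvisaker~\cite{MY} and \cite[Chapter 6]{LLR}. Under $r_k\to0$ alone one knows the first order of the maximum, by Pickands~\cite{Pic}. McCormick~\cite{Mc} recovered the Gumbel law by a random normalization, under a further smoothness condition on $(r_k)$.

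Our main result, Theorem~\ref{thm:main}, shows that the renewal process does not see these different regimes. \emph{Theorem~\ref{thm:DL}, in both directions, and the Pitman--Yor limit hold whenever $r_k\to0$.} This condition is also necessary if the conclusion is to hold along every subsequence. The phenomenon is not confined to Gaussian sequences. We prove it for moving averages with log-concave innovations having tails of order $\exp(-|x|^p/p)$. For $1<p\le2$ we allow all square summable coefficients, whereas the Poisson limit of Rootz\'en~\cite{Ro} for such processes assumes summable ones. In all these models the spacings between the largest observations also have the same limit as in the iid case.

The explanation is that the set $\{S_n\}$ records the sizes and the order of the large steps, but not their indices. Long memory can distort the indices of high exceedances drastically. We show that the successive excesses nevertheless remain asymptotically iid. Our proof uses an integration by parts formula and estimates on the logarithmic scale only. It needs no comparison with an independent sequence beyond the first order of the maximum.

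Integration by parts enters in the manner of Stein's method~\cite{St}. Its use to identify Pitman--Yor weights, which we follow in Theorem~\ref{thm:fixedn}, comes from spin glass theory, see Ghirlanda and Guerra~\cite{GG}, Talagrand~\cite[Section 1.2]{Ta}, and Arguin and Zindy~\cite{AZ}. That random levels can remove the effect of long memory was observed for stochastic volatility models by Kulik and Soulier~\cite{KS}. A converse Dynkin--Lamperti theorem for visits of a measure preserving map to a uniform set is due to Thaler~\cite{Th}; it rests on assumptions about the transfer operator. A different converse problem for iid steps was recently solved by Kevei~\cite{Ke}.

The rest of the paper has three parts. Section~\ref{sec:exc} concerns arbitrary identically distributed steps. There we characterize convergence of the renewal set in terms of exceedances, prove the converse theorem, and state two limit theorems based on integration by parts. Section~\ref{sec:main} applies them to Gaussian sequences and moving averages and discusses the assumptions. The two limit theorems are proved in the Appendix.

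\section{Exceedances and Pitman--Yor distribution}\label{sec:exc}

For $\alpha\in(0,1)$, let $\Z^{(\alpha)}$ be the closed range of an $\alpha$--stable subordinator. Almost surely it has Lebesgue measure zero and does not contain the point $1$. Pitman and Yor~\cite{PY92,PY97} showed that the ranked lengths of the components of $(0,1)\setminus\Z^{(\alpha)}$ have the same law as
\begin{equation}\label{PD}
\Big(\Gamma_k^{-1/\alpha}\Big/\sum_j\Gamma_j^{-1/\alpha}\Big)_{k\ge1},
\end{equation}
where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process. This is the Pitman--Yor distribution $\mathrm{PD}(\alpha)$. The length $A$ of the last component has the density \eqref{arcsine}.

We identify a closed set $\Z\subseteq[0,\infty)$ with the compact set $\{e^{-z}:z\in\Z\}\cup\{0\}$ and use the Hausdorff distance. Put $\Z_t=\{S_n/t:n\ge0\}$, and let $\mathbf V^{(t)}$ be the decreasing rearrangement of $A^{(t)}$ and $Y_i/t$, $i<\tau(t)$, completed by zeros. When closed sets converge, each gap of the limit is a limit of gaps. Since the gaps of $\Z^{(\alpha)}$ have full measure, the continuous mapping theorem shows that $\Z_t\cid\Z^{(\alpha)}$ implies
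\begin{equation}\label{PYlimit}
(\mathbf V^{(t)},A^{(t)})\cid(\mathbf V,A)\quad\text{in }\ell^1\times\R,\qquad \mathbf V\sim\mathrm{PD}(\alpha).
\end{equation}

To separate the dependence from the marginal law, write
\[
Y_n=f(E_n),\qquad f(y)=\inf\{x\ge0:\Fb(x)\le e^{-y}\},
\]
where each $E_n$ is standard exponential. This is always possible, after breaking ties by independent uniform variables. Note that
\begin{equation}\label{quantile}
Y_n>x\quad\Longleftrightarrow\quad E_n>-\log\Fb(x).
\end{equation}
We assume that $\sup_nE_n=\infty$ a.s., so that $S_n\to\infty$. Stationarity is not assumed. For a level $\ell$, let $T_1<T_2<\cdots$ be the indices $i$ with $E_i>\ell$. Consider the following conditions as $\ell\to\infty$.
\begin{itemize}
\item[(E1)] The sequence $(E_{T_k}-\ell)_{k\ge1}$ converges in distribution to an iid standard exponential sequence.
\item[(E2)] For each $\theta>1$, the sum $\sum_{i<T_1}e^{\theta(E_i-\ell)}$ is bounded in probability.
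\end{itemize}
Neither condition prescribes the size of the $T_k$.

\begin{theorem}\label{thm:crit}
\textup{(a)} Conditions \textup{(E1)} and \textup{(E2)} hold if and only if $\Z_t\cid\Z^{(\alpha)}$ for every $\alpha\in(0,1)$ and every $F$ which is regularly varying with index $\alpha$.

\textup{(b)} Assume \textup{(E1)} and \textup{(E2)}, and let $F$ be arbitrary. If $A^{(t)}$ has a nondegenerate limit law, then $F$ is regularly varying with some index $\alpha\in(0,1)$.
\end{theorem}

We treat large and small steps in two lemmas, in both of which $\Fb>0$ everywhere. Given $\delta>0$, let $\eta_1,\eta_2,\ldots$ be the successive values of $Y_i/t$ that exceed $\delta$.

\begin{lemma}\label{lem:large}
Assume \textup{(E1)}. For monotone functions $g_1,\ldots,g_k$ with values in $[0,1]$, as $t\to\infty$,
\[
\E\prod_{l\le k}g_l(\eta_l)-\prod_{l\le k}\E[g_l(Y_1/t)\mid Y_1>\delta t]\to0.
\]
\end{lemma}

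\begin{proof}
Take $\ell=-\log\Fb(\delta t)$. By \eqref{quantile}, $g_l(\eta_l)$ is a monotone function of $E_{T_l}-\ell$, and hence a mixture of indicators of intervals. The limit in (E1) has a density, so the convergence is uniform over products of intervals. Finally, $E_1-\ell$ is standard exponential given $Y_1>\delta t$.
\end{proof}

Let $T(x)$ be the first $i$ with $Y_i>x$, and put
\[
R_t(\delta,b)=\frac1t\sum_{i<T(bt)}Y_i\1_{\{Y_i\le\delta t\}}.
\]

\begin{lemma}\label{lem:small}
Assume \textup{(E2)}, and suppose that for some $\gamma\in(0,1)$ and $C<\infty$
\begin{equation}\label{potter}
\Fb(x)\le C(t/x)^\gamma\,\Fb(t)\qquad\text{for }0<x\le t,\ t\ge1.
\end{equation}
Then $\lim_{\delta\to0}\limsup_{t\to\infty}\E[1\wedge R_t(\delta,b)]=0$ for every $b>0$.
\end{lemma}

\begin{proof}
By rescaling $t$ we may take $b=1$. With $\ell=-\log\Fb(t)$ we have $T(t)=T_1$. If $i<T_1$ and $0<x<Y_i$, then $e^{-E_i}<\Fb(x)\le C(t/x)^\gamma e^{-\ell}$. Thus $(Y_i/t)^\gamma\le Ce^{E_i-\ell}$. For $\gamma<\gamma'<1$ it follows that
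\[
R_t(\delta,1)\le\delta^{1-\gamma'}\sum_{i<T_1}(Y_i/t)^{\gamma'}\le C'\delta^{1-\gamma'}\sum_{i<T_1}e^{(\gamma'/\gamma)(E_i-\ell)},
\]
and (E2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
(a) Assume (E1), (E2) and regular variation. Then \eqref{potter} holds for $\gamma\in(\alpha,1)$, see \cite[Theorem 1.5.3]{BGT}. Let $\Z_t^\delta=\{\eta_1+\cdots+\eta_k:k\ge0\}$. By Lemma~\ref{lem:large}, $(\eta_k)$ converges to an iid sequence with tail $(x/\delta)^{-\alpha}$, $x\ge\delta$. This is the law of the successive jumps larger than $\delta$ of the stable subordinator. So $\Z_t^\delta$ converges to the range of the subordinator with its other jumps removed, and that range tends to $\Z^{(\alpha)}$ a.s.\ as $\delta\to0$.

For $b>\delta$, the distance between $\Z_t$ and $\Z_t^\delta$ is at most $R_t(\delta,b)+e^{-b}$. Indeed, the full and the truncated scaled sums differ by at most $R_t(\delta,b)$ before the index $T(bt)$, and both exceed $b$ from then on. Lemma~\ref{lem:small} and \cite[Theorem 3.2]{Bi} give $\Z_t\cid\Z^{(\alpha)}$.

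Conversely, given $\theta>1$, take $\alpha=1/\theta$, $Y_n=e^{\theta E_n}$ and $t=e^{\theta\ell}$. The gaps of $\Z_t$ longer than $1$ have the lengths $e^{\theta(E_{T_k}-\ell)}$, and the first of them starts at the sum in (E2). The set $\Z^{(\alpha)}$ has no gap of length exactly $1$, and its longer gaps have iid lengths with tail $x^{-\alpha}$. Hence (E1) and (E2) follow by continuous mapping.

(b) Let $A^{(t)}\cid A$, where $A$ is nondegenerate. In particular $\P(A>0)>0$. As in the classical proof, we observe the process at an independent exponential time. Define a measure on $(0,\infty)$ by
\[
G_t(dy)=\sum_{i\ge1}\E\big[e^{-S_{i-1}/t};\,Y_i/t\in dy\big].
\]
If $\mathbf e$ is an independent standard exponential variable, then $\mathbf eA^{(\mathbf et)}$ has the density $e^{-a}G_t(a,\infty)$ and converges in distribution to $\mathbf eA$. These densities are monotone. So for every $a>0$
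\begin{equation}\label{Glimit}
G_t(a,\infty)\to G(a):=e^a\,\E\big[A^{-1}e^{-a/A};A>0\big]\in(0,\infty).
\end{equation}
In particular $\Fb>0$ everywhere. The corresponding measure for the large steps alone is
\[
G_t^\delta(dy)=\sum_{k\ge1}\E\big[e^{-\eta_1-\cdots-\eta_{k-1}};\,\eta_k\in dy\big],
\]
and $G_t\le G_t^\delta$ on $(\delta,\infty)$. The $k$th term has mass at most $e^{-\delta(k-1)}$. Applying Lemma~\ref{lem:large} to each term and summing the geometric series, we get for $a\ge\delta$
\begin{equation}\label{Gdelta}
G_t^\delta(a,\infty)=\frac{\Fb(at)}{\Phi_t(\delta)}+o(1),\qquad \Phi_t(\delta)=\E\big[1-e^{-Y_1/t};\,Y_1>\delta t\big].
\end{equation}

We first deduce \eqref{potter}. For each $\delta\in(0,1)$ we have $\liminf_t\Fb(t)/\Phi_t(\delta)\ge G(1)$ and $\Phi_t(\delta)\ge\frac12\int_\delta^1\Fb(xt)\,dx$. So there is $B\ge1$, \emph{independent of $\delta$}, such that
\[
\int_{\delta t}^t\Fb(x)\,dx\le Bt\Fb(t)\qquad\text{for }t\ge t_0(\delta).
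\]
Choose $b>2$ with $b^{1/(2B)}\ge2B$, and take $\delta=1/(2b)$. For large $x$, the function $J(s)=\int_{x/2}^s\Fb$ satisfies $J(s)\le Bs\Fb(s)$ on $[x,bx]$, that is, $(\log J)'\ge1/(Bs)$ a.e. Therefore
\[
Bbx\,\Fb(bx)\ge J(bx)\ge b^{1/B}J(x)\ge\tfrac12b^{1/B}x\,\Fb(x).
\]
Thus $\Fb(bx)\ge b^{-\gamma}\Fb(x)$ for all large $x$, with $\gamma=1-1/(2B)$. Iteration and monotonicity give \eqref{potter}.

By telescoping, $1-e^{-y}$ has integral one under both $G_t$ and $G_t^\delta$. Hence, for $\delta<a\wedge b$, with $b$ now arbitrary,
\begin{align*}
0\le(1-e^{-a})\big(G_t^\delta(a,\infty)-G_t(a,\infty)\big)
&\le\E\sum_i\big(e^{-S_{i-1}/t}-e^{-S_i/t}\big)\1_{\{Y_i\le\delta t\}}\\
&\le\E[1\wedge R_t(\delta,b)]+e^{-b}.
\end{align*}
Together with \eqref{Glimit}, \eqref{Gdelta} and Lemma~\ref{lem:small}, this shows that
\[
\lim_{\delta\to0}\limsup_{t\to\infty}\Big|\frac{\Fb(at)}{\Phi_t(\delta)}-G(a)\Big|=0 .
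\]
Consequently $\Fb(at)/\Fb(t)\to G(a)/G(1)$ for all $a>0$. By \cite[Theorem 1.4.1]{BGT}, $F$ is regularly varying with an index $\alpha\ge0$, and $\alpha\le\gamma<1$ by \eqref{potter}.

If $\alpha=0$, then Lemma~\ref{lem:large} gives $\P(\eta_1>1)\to1$ for every $\delta<1$. On this event $A^{(t)}\ge1-R_t(\delta,1)$. Then $A=1$ a.s.\ by Lemma~\ref{lem:small}, which was excluded.
\end{proof}

We now give a method for proving (E1) and (E2). Its first ingredient is an integration by parts formula.
\begin{itemize}
\item[(S1)] There are integrable random variables $D_i,H_i$ and uniformly bounded constants $\rho_{ij}$ such that
\begin{equation}\label{ibp}
\E[D_i\,g(E_1,\ldots,E_n)]=\sum_{j\le n}\rho_{ij}\,\E[H_j\,\partial_jg(E_1,\ldots,E_n)]
\end{equation}
for all $i\le n$ and all bounded $C^1$ functions $g$ with bounded gradient. Moreover, $\rho_{ii}=1$ and $K_\vep:=\sup_i\#\{j:|\rho_{ij}|>\vep\}<\infty$ for every $\vep>0$.
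\end{itemize}
The other two ingredients concern only exponents. They say that $D_i$ and $H_i$ are nearly deterministic at a high point, that strongly linked indices are rarely both high, and that maxima have the iid order of growth.
\begin{itemize}
\item[(S2)] There is $\lambda=\lambda(\ell)>0$ such that the variables
\[
d_i=|D_i/\lambda-1|+|H_i/\lambda-1|
\]
are bounded in each $L^s$, $s<\infty$, uniformly in $i$ and in large $\ell$. For every $\vep>0$ there is $c>0$ such that, for all large $\ell$, all $i$, and all $j\ne i$ with $|\rho_{ij}|>\vep$,
\[
\P\big(E_i>(1-c)\ell,\ d_i>\vep\big)\le e^{-(1+c)\ell},\qquad
\P\big(E_i\wedge E_j>(1-c)\ell\big)\le e^{-(1+c)\ell}.
\]
\item[(S3)] For every $\vep>0$, as $n\to\infty$,
\[
\sup_m\P\Big(\max_{m<i\le m+n}E_i\le(1-\vep)\log n\Big)\to0.
\]
\end{itemize}
Note that (S3) implies $\sup_nE_n=\infty$ a.s.

\begin{theorem}\label{thm:stein}
Conditions \textup{(S1)--(S3)} imply \textup{(E1)} and \textup{(E2)}.
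\end{theorem}

The two descriptions of $\mathrm{PD}(\alpha)$ given above correspond to a fixed time and to a fixed number of steps. The second also has a counterpart under these conditions. Write $E_{(1)}\ge\cdots\ge E_{(n)}$ for the order statistics of $E_1,\ldots,E_n$, and similarly for other sequences.

\begin{theorem}\label{thm:fixedn}
Assume \textup{(S1)--(S3)}. As $n\to\infty$, the spacings $E_{(k)}-E_{(k+1)}$, $k\ge1$, converge jointly to independent exponential variables with means $1/k$. If $F$ is regularly varying with index $\alpha\in(0,1)$, then $(Y_{(k)}/S_n)_k$ converges in distribution in $\ell^1$ to $\mathrm{PD}(\alpha)$.
\end{theorem}

\section{Main theorem}\label{sec:main}

We consider two classes of sequences $(X_n)$.
\begin{itemize}
\item[(G)] $(X_n)$ is a Gaussian sequence with standard normal marginals, whose correlations satisfy $\sup_{i\ne j}r_{ij}<1$ and $\sup_i\#\{j:|r_{ij}|>\vep\}<\infty$ for every $\vep>0$.
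\item[(M)] $X_n=\sum_{m\in\mathbb Z}a_{n-m}\zeta_m$, where the $\zeta_m$ are iid and centered with density $e^{-V}$. The function $V$ is convex and $C^1$, and $V'(x)\sim\sgn(x)|x|^{p-1}$ as $|x|\to\infty$, for some $p>1$. The coefficients satisfy $0<\sum_m|a_m|^{2\wedge q}<\infty$, where $q=p/(p-1)$.
\end{itemize}
Every stationary standard Gaussian sequence with $r_k\to0$, that is, every mixing one, is in class (G). Indeed, $r_k=1$ for some $k\ge1$ would force $r_{mk}=1$ for all $m$. The counting condition in (G) is a two-sided form of the uniformly decreasing dependence of Gao and Stoev~\cite{GS}. For $p\le2$, class (M) allows all square summable coefficients, for instance those of long memory fractional ARIMA processes.

\begin{theorem}\label{thm:main}
Let $(X_n)$ be in class \textup{(G)} or \textup{(M)}. Let $Y_n$ be a fixed nonnegative nondecreasing function of $X_n$, with distribution function $F$, $F(0)<1$. The following are equivalent, as $t\to\infty$.
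\begin{itemize}
\item[\textup{(i)}] $F$ is regularly varying with some index $\alpha\in(0,1)$.
\item[\textup{(ii)}] $A^{(t)}$ has a nondegenerate limit law.
\item[\textup{(iii)}] $\Z_t\cid\Z^{(\alpha)}$ for some $\alpha\in(0,1)$.
\end{itemize}
In that case the two indices agree, the Pitman--Yor limit \eqref{PYlimit} holds, and $A$ has the density \eqref{arcsine}. Moreover, $(Y_{(k)}/S_n)_k$ converges in distribution to $\mathrm{PD}(\alpha)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Put $\psi(x)=-\log\P(X_1>x)$ and $E_n=\psi(X_n)$. Then $Y_n=f(E_n)$ a.s. By Theorems~\ref{thm:crit}, \ref{thm:stein} and \ref{thm:fixedn}, it suffices to verify (S1)--(S3).

In both cases the law of $X_1$ is log-concave with a continuous positive density, so $\psi$ is convex and $C^1$. In case (M) this holds because log-concavity is preserved by convolution and weak limits. We have $\psi(x)\sim x^p/p$ as $x\to\infty$: in case (G) with $p=2$, and in case (M) after the normalization made below. By convexity, $h=\psi'$ satisfies $h(x)\sim x^{p-1}$ and is bounded on $(-\infty,0]$. We take
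\[
\psi(u)=\ell,\qquad \lambda=h(u),\qquad H_i=h(X_i).
\]
The variables $D_i$ below have a common law with moments of all orders, and $\lambda\to\infty$. So the moment condition in (S2) holds. We also note that, for any $\beta\in(0,1)$, all small enough $c$ and all large $\ell$,
\begin{equation}\label{window}
E_i>(1-c)\ell\ \Longrightarrow\ X_i>(1-\beta)u,\qquad\text{and}\qquad \P\big(X_i>(1+\beta)u\big)\le e^{-(1+c)\ell}.
\end{equation}

\emph{Case (G).} Gaussian integration by parts gives \eqref{ibp} with $D_i=X_i$ and $\rho_{ij}=r_{ij}$. If $\beta$ is small and $\ell$ is large, then $|X_i/u-1|\le\beta$ implies $d_i\le\vep$. So the first bound in (S2) follows from \eqref{window}. Choose $\bar r\in[0,1)$ with $r_{ij}\le\bar r$ for $i\ne j$. Then
\[
\P\big(X_i+X_j>2(1-\beta)u\big)\le\exp\Big(-\frac{(1-\beta)^2u^2}{1+\bar r}\Big).
\]
Since $u^2\sim2\ell$, this gives the second bound when $\beta$ is small.

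Among any $n$ indices we can greedily select at least $n/K_\beta$ whose mutual correlations are at most $\beta$. By Slepian's inequality, their maximum stochastically dominates $\sqrt\beta N_0+\sqrt{1-\beta}\max_{1\le i\le n/K_\beta}N_i$, with iid standard normal $N_i$. The last expression is asymptotic to $\sqrt{2(1-\beta)\log n}$ in probability. As $\beta$ is arbitrary, (S3) follows.

\emph{Case (M).} After scaling and shifting the coefficients, assume that $\|a\|_q=1$ and $a_0\neq0$. The function $\Lambda(s)=\log\E e^{s\zeta_0}$ is $O(s^2)$ at zero, and $\Lambda(s)\sim|s|^q/q$ at infinity by Laplace's method. For any nonzero $b\in\ell^{2\wedge q}$, dominated convergence gives
\[
|s|^{-q}\sum_m\Lambda(sb_m)\to\|b\|_q^q/q,\qquad |s|\to\infty.
\]
The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} then yields
\begin{equation}\label{LD}
-\log\P\Big(\sum_mb_m\zeta_m>x\Big)\sim\frac1p\Big(\frac{x}{\|b\|_q}\Big)^p,\qquad x\to\infty.
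\end{equation}
In particular $\psi(x)\sim x^p/p$.

Integration by parts in the single variable $\zeta_i$ gives \eqref{ibp} with
\[
D_i=V'(\zeta_i)/a_0,\qquad\rho_{ij}=a_{j-i}/a_0.
\]
Put $z=\sgn(a_0)|a_0|^{q-1}$, so that $V'(zu)/a_0\sim u^{p-1}\sim\lambda$. If $\beta$ is small and $\ell$ is large, then $|X_i/u-1|\le\beta$ and $|\zeta_i/u-z|\le\beta$ together imply $d_i\le\vep$.

Let $a^s$ be the sequence $a$ with $a_0$ replaced by $a_0+s$. Since $\|a^s\|_q=1+sz+o(s)$, we can fix a small $s\in(0,1)$ with $0<\|a^{\pm s}\|_q\le1\pm sz+s\beta/4$. If $X_i>(1-s\beta/4)u$ and $\pm(\zeta_i-zu)>\beta u$, then
\[
X_i\pm s\zeta_i>(1\pm sz+3s\beta/4)\,u\ge(1+c')\|a^{\pm s}\|_q\,u
\]
for some $c'>0$. By \eqref{LD}, this has probability at most $\exp(-((1+c')^p+o(1))\ell)$. With \eqref{window}, we obtain the first bound in (S2).

The second bound concerns only finitely many lags $k\ne0$. For each of them, $X_i+X_{i+k}$ has a coefficient sequence of $\ell^q$ norm less than $2$, because $\ell^q$ is strictly convex and $a$ differs from its shift. So \eqref{LD}, applied at the level $2(1-\beta)u$ with small $\beta$, gives the bound.

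Finally, write $X_n=X_n'+X_n''$, where $X'$ uses the coefficients $a_m$ with $|m|\le M$ and the remaining coefficients have $\ell^q$ norm at most $\beta$. Put $v=(p\log n)^{1/p}$. By \eqref{LD} and a union bound, $\min_{i\le n}X''_i\ge-2\beta v$ with probability tending to one. Among $X'_1,\ldots,X'_n$ there are at least $n/(2M+1)$ independent variables. By \eqref{LD}, each exceeds $(1-2\beta)v$ with probability at least $n^{-1+c''}$, for some $c''>0$. Hence $\max_{i\le n}X_i>(1-4\beta)v$ with probability tending to one, and (S3) follows by stationarity.
\end{proof}

\begin{remark}
Theorem~\ref{thm:crit} contains the Pitman--Yor limit of \cite{Ba}. If $\sum_i\delta_{(ie^{-\ell},E_i-\ell)}$ converges to a Poisson process with intensity $ds\,e^{-y}dy$, then (E1) holds and $e^{-\ell}T_1$ is tight. Condition (E2) follows by Markov's inequality, since $\E[e^{\theta(E_1-\ell)};E_1\le\ell]\le e^{-\ell}/(\theta-1)$. Part (b) therefore adds the converse whenever $(E_n)$ is stationary and strongly mixing with extremal index one. The Gaussian sequences with $r_k\log k\to v\in(0,\infty)$ show that (E1) and (E2) are strictly weaker than Poisson convergence.
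\end{remark}

\begin{remark}
Berman's condition is also unnecessary for the classical limit of the top spacings. In class (G) we have $X_{(k)}/\sqrt{2\log n}\to1$ in probability and $\psi'(x)\sim x$. So by Theorem~\ref{thm:fixedn}, the variables
\[
k\sqrt{2\log n}\,\big(X_{(k)}-X_{(k+1)}\big),\qquad k\ge1,
\]
converge jointly to iid standard exponentials. This includes the cases in which $X_{(1)}$ itself is asymptotically normal.
\end{remark}

\begin{remark}
Mixing cannot be replaced by ergodicity. Let $m_1=2$, $m_{j+1}=2^{m_j}$ and $\omega=2\pi\sum_j\epsilon_j/m_j$, where the $\epsilon_j$ are iid and uniform on $\{0,1\}$. The stationary Gaussian sequence with $r_k=\E\cos k\omega$ has an atomless spectral measure, so it is ergodic. If $k\le n_j:=\sqrt{m_{j+1}}$ is a multiple of $m_j$, then $X_{i+k}-X_i$ has standard deviation at most $4\pi/n_j$. Thus
\[
\max_{i\le n_j}X_i=\max_{i\le m_j}X_i+o_P(1)=o_P\big(\sqrt{\log n_j}\big).
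\]
The Pareto steps $Y_i=e^{\psi(X_i)/\alpha}\ge1$ then satisfy $\max_{i\le n_j}Y_i=o_P(n_j)$. Hence $A^{(t)}\to0$ in probability along $t=n_j-1$.
\end{remark}

We do not have an explicit necessary and sufficient condition on $(r_k)$ for the conclusion to hold along the full sequence alone. If subsequences are admitted, as in the theorem of Blum and Hanson~\cite{BH} on ergodic averages, the condition is exactly mixing.

\begin{corollary}
A stationary standard Gaussian sequence satisfies $r_k\to0$ if and only if the conclusion of Theorem~\ref{thm:main} holds for each of its subsequences $(X_{n_k})_k$ and every $F$.
\end{corollary}

\begin{proof}
Class (G) is closed under taking subsequences, which gives one direction. If $r_k\not\to0$, there are $c\in(0,1)$ and a subsequence with $|\operatorname{Cov}(X_1,X_{n_k})|\ge c$. Then $X_{n_k}$ is a bounded multiple of $X_1$ plus a centered normal variable of variance at most $1-c^2$. By the Borel--Cantelli lemma,
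\[
\limsup_kX_{n_k}/\sqrt{2\log k}\le\sqrt{1-c^2}\quad\text{a.s.}
\]
For $\alpha\in(1-c^2,1)$, the Pareto steps $Y_k=e^{\psi(X_{n_k})/\alpha}$ therefore satisfy $1\le Y_k=o(k)$ a.s. Hence $\tau(t)\le t+1$ and $A^{(t)}\le Y_{\tau(t)}/t\to0$ a.s., although $F$ is regularly varying with index $\alpha$.
\end{proof}

\section{Appendix}

Throughout this section we assume (S1)--(S3) and fix $\theta>1$. Choose a nondecreasing $C^1$ function $\kappa$ with
\[
\kappa(y)=e^{\theta y}\ \text{ for }y\le-1,\qquad\kappa(y)=1\ \text{ for }y\ge0.
\]
Then $\kappa'\le C\kappa$ and $1\wedge e^{\theta y}\le C\kappa(y)$. Write $\xi_i=E_i-\ell$ and $\kappa_i=\kappa(\xi_i)$. Constants $C$ do not depend on $\ell$, $n$, $i$, $j$ or $\vep$.

\begin{lemma}\label{lem:bad}
For every $\vep>0$ there is $c_1\in(0,1)$ such that, for all large $\ell$, all $i$, and all $j\ne i$ with $|\rho_{ij}|>\vep$,
\[
\E[\kappa_id_i;\,d_i>\vep]\le e^{-(1+c_1)\ell},\qquad\E[\kappa_i\kappa_j]\le e^{-(1+c_1)\ell}.
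\]
\end{lemma}

\begin{proof}
With $c$ as in (S2) and $\ell$ large,
\[
\E[\kappa_i;\,\xi_i\le-c\ell]\le\int_{-\infty}^{-c\ell}e^{\theta y}e^{-y-\ell}dy=\frac{e^{-\ell-(\theta-1)c\ell}}{\theta-1}.
\]
Since $\kappa\le1$, (S2) now bounds both $\E[\kappa_i;d_i>\vep]$ and $\E[\kappa_i\kappa_j]$ by $e^{-(1+c')\ell}$, for some $c'>0$. By H\"older's inequality,
\[
\E[\kappa_id_i;d_i>\vep]\le\|d_i\|_s\,\E[\kappa_i;d_i>\vep]^{1-1/s},
\]
and it remains to take $s$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
We replace the sharp level by a smooth random one. Given $(E_n)$, mark the indices independently, the index $i$ with probability $\kappa_i$. Let $N_1<N_2<\cdots$ be the marked indices. Every exceedance of $\ell$ is marked, so there are infinitely many of them. Let $\mu$ be the probability measure with density proportional to $\kappa(y)e^{-y}$. We claim that, as $\ell\to\infty$,
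\begin{equation}\label{marked}
(\xi_{N_k})_{k\ge1}\cid\text{an iid sequence with law }\mu.
\end{equation}
Let $\chi_1,\ldots,\chi_k$ be $C^1$ functions with bounded derivatives and values in $[-1,1]$. By centering the last function and using induction on $k$, it suffices to prove that
\[
I_\ell:=\E\prod_{l\le k}\chi_l(\xi_{N_l})\to0\qquad\text{whenever }\int\chi_k\,d\mu=0.
\]

Decomposing according to the value of $N_k$, we have $I_\ell=\sum_i\E[(\chi_k\kappa)(\xi_i)\,W_i]$, where
\[
W_i=\sum_{j_1<\cdots<j_{k-1}<i}\ \prod_{l<k}(\chi_l\kappa)(\xi_{j_l})\prod_{\substack{j<i\\ j\notin\{j_1,\ldots,j_{k-1}\}}}(1-\kappa_j).
\]
Put $w_i=\exp(-\frac12\sum_{j<i}\kappa_j)$. Given $(E_n)$, the probability that a finite set $\mathcal J$ of indices contains at most $k-1$ marks is bounded by $2^{k-1}\prod_{j\in\mathcal J}(1-\kappa_j/2)$. We apply this to the indices below $i$, and to those indices with one of them removed. Since $|(\chi_l\kappa)'|+\kappa'\le C\kappa$, we obtain
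\begin{equation}\label{Wbound}
|W_i|\le Cw_i,\qquad|\partial_jW_i|\le C\kappa_jw_i\quad(j<i).
\end{equation}
Moreover $w_i-w_{i+1}\ge\kappa_iw_i/3$, so that on every path
\begin{equation}\label{telescope}
\sum_{i>m}\kappa_iw_i\le3w_{m+1}\le3,\qquad\sum_i\sum_{j<i}\kappa_i\kappa_jw_i\le9.
\end{equation}
These two bounds take the place of any estimate on the number of indices that precede $N_k$.

Because $\int\chi_k\,d\mu=0$, the function
\[
\varphi(y)=-e^y\int_y^\infty\chi_k(x)\kappa(x)e^{-x}dx=e^y\int_{-\infty}^y\chi_k(x)\kappa(x)e^{-x}dx
\]
is well defined by either formula. It solves $\varphi'-\varphi=\chi_k\kappa$. The first formula for $y\ge-1$ and the second for $y\le-1$ show that $|\varphi|+|\varphi'|\le C\kappa$. Apply \eqref{ibp} to $g=\varphi(\xi_i)W_i$ and divide by $\lambda$. This gives
\begin{align*}
\E[(\chi_k\kappa)(\xi_i)W_i]
={}&\E\Big[\Big(\big(\tfrac{D_i}{\lambda}-1\big)\varphi(\xi_i)-\big(\tfrac{H_i}{\lambda}-1\big)\varphi'(\xi_i)\Big)W_i\Big]\\
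&-\sum_{j<i}\rho_{ij}\,\E\Big[\tfrac{H_j}{\lambda}\,\varphi(\xi_i)\,\partial_jW_i\Big].
\end{align*}
By \eqref{Wbound}, the absolute value of the right hand side is at most
\[
C\,\E\Big[\kappa_iw_i\Big(d_i+\sum_{j<i}\kappa_jd_j+\sum_{j<i}|\rho_{ij}|\kappa_j\Big)\Big].
\]
We sum this over $i\le n$, and bound the terms with $i>n$ directly by \eqref{Wbound} and \eqref{telescope}. By \eqref{telescope} again, the sum of the middle terms is at most three times the sum of the first ones. Hence
\[
|I_\ell|\le C\,\E\Big[\sum_{i\le n}\kappa_iw_id_i+\sum_{j<i\le n}|\rho_{ij}|\kappa_i\kappa_jw_i+w_{n+1}\Big].
\]
Fix $\vep>0$. By \eqref{telescope}, the terms with $d_i\le\vep$ and those with $|\rho_{ij}|\le\vep$ contribute at most $C\vep$. For the others we use $w_i\le1$ and Lemma~\ref{lem:bad}, and get
\[
|I_\ell|\le C\big(\vep+n(1+K_\vep)e^{-(1+c_1)\ell}+\E w_{n+1}\big).
\]
Take $n=\lfloor e^{(1+c_1/2)\ell}\rfloor$. The middle term tends to zero. For any fixed $L$, consider $L$ disjoint blocks of length $\lfloor n/L\rfloor$ in $\{1,\ldots,n\}$. By (S3), with probability tending to one each block contains an exceedance of $\ell$, and then $w_{n+1}\le e^{-L/2}$. So $\E w_{n+1}\to0$. Since $\vep$ is arbitrary, \eqref{marked} is proved.

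The excesses $E_{T_k}-\ell$ are precisely the positive terms of $(\xi_{N_k})$. The measure $\mu$ has no atoms, and conditioned on $(0,\infty)$ it is standard exponential. So \eqref{marked} implies (E1).

The event $\{N_k\ge i\}$ is determined by the marks before $i$. Hence $\E\sum_{i\le N_k}\kappa_i$ equals the expected number of marks up to $N_k$, which is $k$. By Markov's inequality and \eqref{marked},
\[
\limsup_{\ell\to\infty}\P\Big(\sum_{i<T_1}\kappa_i>M\Big)\le\frac kM+\lim_{\ell\to\infty}\P(T_1>N_k)=\frac kM+\mu\big((-\infty,0]\big)^k.
\]
Let $M\to\infty$ and then $k\to\infty$. As $e^{\theta\xi_i}\le C\kappa_i$ for $i<T_1$, this proves (E2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixedn}]
Given $(E_n)$, draw indices independently from $\{1,\ldots,n\}$ with probabilities proportional to $e^{\theta E_i}$. For a partition $\pi$ of $\{1,\ldots,m\}$, let $\Pi_n(\pi)$ be the probability that the coincidences among the first $m$ draws induce $\pi$. Let $B$ be a block of $\pi$, and let $\pi'$ be obtained by adding $m+1$ to $B$. We show that
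\begin{equation}\label{CRP}
\Pi_n(\pi')-\frac{|B|-1/\theta}{m}\,\Pi_n(\pi)\to0.
\end{equation}
By symmetry we may assume $1\in B$. Take $\ell=\log n$, fix $\vep>0$, and let $\delta=c_1/(4\theta)$ with $c_1$ from Lemma~\ref{lem:bad}. Set
\[
Q_i=\frac{e^{\theta E_i}}{n^{\theta(1-\delta)}+\sum_{j\le n}e^{\theta E_j}},\qquad i\le n.
\]
By (S3), $\sum_iQ_i\to1$ in probability. So $\Pi_n(\pi)$ differs by $o(1)$ from $\E\sum Q_{i_1}\cdots Q_{i_m}$, where the sum is over the tuples inducing $\pi$, and likewise for $\pi'$. Since $Q_i\le Cn^{\theta\delta}\kappa_i$, Lemma~\ref{lem:bad} gives
\begin{equation}\label{Qerr}
\E\sum_iQ_id_i\le\vep+o(1),\qquad\E\sum_{i\ne j}|\rho_{ij}|Q_iQ_j\le\vep+o(1).
\end{equation}
Formula \eqref{ibp} for $g=Q_{i_1}\cdots Q_{i_m}$ and $i=i_1$ reads
\[
\E[D_{i_1}g]=\theta\,\E\Big[g\Big(\sum_{l\le m}\rho_{i_1i_l}H_{i_l}-m\sum_{j\le n}\rho_{i_1j}H_jQ_j\Big)\Big].
\]
Divide by $\lambda$ and sum over the tuples inducing $\pi$. By \eqref{Qerr}, we may replace $D_i/\lambda$ and $H_i/\lambda$ by $1$, and $\rho_{ij}$ by $\1_{\{i=j\}}$, at a cost of $C\vep+o(1)$. The result is
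\[
\Pi_n(\pi)=\theta\big(|B|\,\Pi_n(\pi)-m\,\Pi_n(\pi')\big)+O(\vep)+o(1),
\]
which proves \eqref{CRP}.

By induction on $m$, the laws $\Pi_n$ converge to those of the Chinese restaurant process with parameters $(1/\theta,0)$. Its ranked frequencies have the law $\mathrm{PD}(1/\theta)$. Convergence of exchangeable partitions is equivalent to convergence of their ranked frequencies; for both facts see Pitman~\cite[Chapters 2 and 3]{Pit}. Therefore
\begin{equation}\label{weights}
\Big(e^{\theta E_{(k)}}\Big/\sum_{j\le n}e^{\theta E_j}\Big)_k\cid\mathrm{PD}(1/\theta).
\end{equation}
The convergence holds in $\ell^1$, because the limit sums to one. Taking ratios in \eqref{PD}, the spacings $E_{(k)}-E_{(k+1)}$ converge jointly to $\log(\Gamma_{k+1}/\Gamma_k)$. These are independent exponential variables with means $1/k$.

Finally, let $F$ be regularly varying with index $\alpha\in(0,1)$, and choose $\theta\in(1,1/\alpha)$. The function $x\mapsto f(\log x)$ is locally bounded and regularly varying with index $1/\alpha$, and $E_{(1)}\to\infty$. So the ratios $Y_{(k)}/Y_{(1)}$ converge jointly to $(\Gamma_1/\Gamma_k)^{1/\alpha}$. By \cite[Theorem 1.5.3]{BGT}, with probability tending to one,
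\[
Y_{(k)}/Y_{(1)}\le2e^{\theta(E_{(k)}-E_{(1)})}\qquad\text{for all }k\le n.
\]
By \eqref{weights}, the sum of the right hand side over $k>K$ tends to zero in probability as $n\to\infty$ and then $K\to\infty$. Hence $(Y_{(k)}/S_n)_k$ converges in distribution in $\ell^1$ to \eqref{PD}.
\end{proof}

\end{document}
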